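# Bethe Vacua, Orbifold Bundles, and the Refined 3d-3d Correspondence at Any Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the Bethe vacua of the 3d $\mathcal N=2$ quiver theories $T[M_3]$ of Seifert manifolds by relating their Wilson lines to vector bundles on the base orbifold. For every spherical three-manifold and every $N$, the vacua of $T[M_3,U(N)]$ match the flat $GL(N,\mathbb C)$ connections, compatibly with the 1-form symmetry. This gives the refined 3d-3d correspondence for $\mathfrak{su}(N)$ on these manifolds. For $N=2$ we obtain a closed formula for all Seifert rational homology spheres over $S^2$. It shows that the Witten index can differ from the Euler characteristic of the moduli space of flat connections.

## 1 Introduction

The 3d-3d correspondence predicts that the vacua of $T[M_3]$ on $T^2$ are complex flat connections on $M_3$. Eckhard, Kim, Schäfer-Nameki and Willett [1] described $T[M_3]$ for graph manifolds by a quiver of duality walls, and refined the prediction using its 1-form symmetry. Let $v_{\omega,\chi}$ be the Witten index of $T[M_3,\mathfrak{su}(N)]$ in the sector with 1-form charges $\omega,\chi\in H^2(M_3,\mathbb Z_N)$. Their proposal is

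$$v_{\omega,\chi}=\#\{\text{flat }PSL'(N,\mathbb C)\text{ connections with }w_2=\omega\text{ and character }\chi\}. \tag{1.1}$$

The prime means that large gauge transformations are not divided out, and $\chi$ is a character of their action.

The proposal was tested in [1] for $N=2$ on $S^3/\Gamma_{ADE}$, partly by computer algebra. For $N>2$, the index was computed for the one-node quiver of $L(k,1)$; see also [2]. Later work has studied gauged trinions [3], 1-form symmetries of Bethe vacua in Chern-Simons theory [4], refined $SU(2)$ half-indices [5], and the right side of (1.1) [6]. We know of no count of vacua for a Seifert quiver with several nodes and $N>2$.

We derive three results, for generic values of the flavor fugacity $t$.

**A. Spherical manifolds, any rank.** If $\pi_1(M_3)$ is finite, then (1.1) holds for every $N$, and

$$\sum_{N\ge0}I(T[M_3,U(N)])\,y^N=\prod_{\rho\in{\rm Irr}\,\pi_1(M_3)}\frac1{1-y^{\dim\rho}}. \tag{1.2}$$

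**B. Linear quivers.** The $SU(N)$ quiver with $n$ nodes for $L(p,q)$ has

$$N^{n-1}\binom{p+N-1}{N-1} \tag{1.3}$$

vacua. The case $N=2$ is the formula $2^{n-1}(p+1)$ conjectured in [1].

**C. Any number of fibers, $N=2$.** Let $M_3$ fiber over $S^2$ with exceptional fibers of orders $p_1,\dots,p_r$, and let $h=|H_1(M_3,\mathbb Z)|$ be finite. Then

$$I(T[M_3,U(2)])=\binom{h+1}2+2h\sum_{\substack{J\subset\{1,\dots,r\}\\|J|\ge3}}\Big\lfloor\frac{|J|-1}2\Big\rfloor\prod_{j\in J}\frac{p_j-1}2\prod_{j\notin J}\frac{p_j+1}2. \tag{1.4}$$

Any count of Bethe vacua needs a rule at points where charged multiplets are massless and the equations become $0/0$. We count Wilson lines modulo Ward identities. We show that this is the usual count at all other points, and that for linear quivers it is the Lagrangian intersection number of [7] at all points. For branched quivers, the rule at the massless points is part of our definition of the index. It reproduces the table of $U(2)$ indices in [1].

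Section 2 turns each leg of the quiver into a spin chain and defines the space of vacua. Section 3 computes this space using a Hall algebra. Section 4 compares it with flat connections. Three appendices contain the longer computations.

## 2 Bethe Equations from Seifert Quivers

### 2.1 Quivers and Phase Space

Take a star-shaped graph with central level $k_0$ and $r$ legs. Reading outwards, write the continued fraction of leg $j$ as $[k^j_1,\dots,k^j_{n_j}]=-p_j/q_j$, with $p_j>0$. Put

$$e=k_0+\sum_j\frac{q_j}{p_j},\qquad h=|e|\prod_jp_j.$$

We assume $e\neq0$. Parity reverses $e$ and inverts $t$, so we take $e>0$.

As in [1], each vertex carries a $U(N)$ vector multiplet and an adjoint chiral, and each edge a flipped $T(U(N))$ wall. Let $x_i$ be the exponentiated Coulomb parameters at a vertex of level $k$, and $P_i$ the flux operators of an adjacent wall. The Bethe equations are

$$x_i^k\prod_{\rm edges}P_i\prod_{l\ne i}\frac{\zeta_{il}}{\zeta_{li}}=z,\qquad \zeta_{il}=\frac{tx_i-x_l}{x_i-x_l}. \tag{2.1}$$

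Here $t$ is the fugacity of the adjoint and $z$ is the FI parameter. We call $x$ *regular* if no ratio $x_i/x_l$ with $i\neq l$ equals $1$ or $t^{\pm1}$.

The pairs $(x,P)$ are coordinates on the space $\mathcal P$ of pairs of invertible matrices, modulo conjugation, such that

$$tYX-XY=\mathbf v\otimes\phi$$

has rank one. This space is smooth when $t$ is not a root of unity [8]. The vector $\mathbf v$ spans the $t^{1-N}$ eigenspace of $C=XYX^{-1}Y^{-1}$. Over regular $x$ we may take $\mathbf v=(1,\dots,1)^T$ and

$$X={\rm diag}(x),\qquad Y_{il}=\frac{(t-1)x_l}{tx_l-x_i}A_lP_l,\qquad A_l=\prod_{m\ne l}\zeta_{lm}. \tag{2.2}$$

Automorphisms of the free group on $X,Y$ that fix $C$ give an action of $SL(2,\mathbb Z)$ on $\mathcal P$.

We use one known property of the wall [7]: its vacua form the graph of $(X,Y)\mapsto(Y^T,X^T)$, up to constant rescalings. All such rescalings can be absorbed into the central FI parameter.

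The Cauchy determinant gives $(Y^{-1})_{ii}=t^{1-N}P_i^{-1}\prod_{l\ne i}\zeta_{li}$. So at a two-valent vertex, (2.1) relates $(X,Y)$ on one edge to $(X^T,((YX^k)^{-1})^T)$ on the other. Together with the next wall, this is the mapping class

$$(X,Y)\mapsto((YX^k)^{-1},X).$$

At the outer end of a leg we start from $P_i=1$. This is the locus

$$L_0=\{Y\mathbf v=t^{N-1}\mathbf v\}.$$

On $L_0$ the subspace $\mathbb C[X]\mathbf v$ is $Y$-invariant. The quotient by it satisfies $tYX=XY$ and is therefore zero. Applying $Y$ to the Cayley-Hamilton relation gives a triangular system, which determines $\phi$ and $Y$ from the characteristic polynomial of $X$. Hence $L_0\cong{\rm Sym}^N\mathbb C^*$.

Up to rescaling, $L_0$ is preserved by $(X,Y)\mapsto(XY,Y)$ and by $(X,Y)\mapsto(X^{-1},Y^{-1})$. A leg therefore defines a smooth irreducible Lagrangian $L_{p,q}$ that depends only on $p/q$. It is the image of $L_0$ that reduces for $N=1$ to $P^p=x^q$.

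### 2.2 Legs as Spin Chains

Let $\mathcal V=\mathbb C[\xi_1^{\pm1},\dots,\xi_N^{\pm1}]$, with $x_i=\xi_i^p$ and basis $|l_1,\dots,l_N\rangle=\prod_i\xi_i^{l_i}$. On $\mathcal V\otimes\mathbb C(x)$, let $s_i$ exchange $x_i$ and $x_{i+1}$, and act on slots $i,i+1$ by

$$s_i|l,l\rangle=|l,l\rangle,\qquad s_i|l,l'\rangle=\frac{t^{1/2}(1-u)|l',l\rangle+(1-t)|l,l'\rangle}{1-tu}\quad(0<l-l'<p), \tag{2.3}$$

where $u=x_i/x_{i+1}$. This is Jimbo's $\widehat{\mathfrak{gl}}_p$ R-matrix, so the $s_i$ generate an action of $S_N$. Define

$$\pi|l_1,\dots,l_N\rangle=|l_2,\dots,l_N,l_1+q\rangle,\qquad K_1=s_1\cdots s_{N-1}\pi,\qquad K_{i+1}=s_iK_is_i.$$

Since (2.3) is invariant under a common shift of $l$ and $l'$, the $s_i$ and $\pi$ generate an action of the extended affine symmetric group. The $K_i$ are its translations, so they commute with each other and with the $x_i$. For this construction, and for the link between slope $q/p$ and $\widehat{\mathfrak{gl}}_p$, see [9].

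**Lemma 1.** *Let $P_i$ act on $\mathcal V$ as $K_i$. Over regular $x$, this makes $\mathcal V$ the module of sections of a line bundle on $L_{p,q}$.*

In other words, the flux operators of a leg are the eigenvalues of the $K_i$, with the correct multiplicities. The proof is in appendix A.

### 2.3 The Space of Bethe Vacua

Let $\mathcal M_N$ be the tensor product of the $r$ spaces $\mathcal V$ over $\mathbb C[x_1^{\pm1},\dots,x_N^{\pm1}]$. Monomials in $\xi^{(1)},\dots,\xi^{(r)}$, subject to $(\xi^{(j)})^{p_j}=x$, form the Picard group of the base orbifold $\mathbb X$. Thus

$$\mathcal M_N=\mathbb C[{\rm Pic}\,\mathbb X]^{\otimes N}.$$

The manifold $M_3$ is the circle bundle of $\mathcal L=x^{k_0}\prod_j(\xi^{(j)})^{q_j}$, which has degree $e$. We let $S_N$ act diagonally on the legs, and include the central level in $\pi$:

$$\pi(L_1\otimes\cdots\otimes L_N)=L_2\otimes\cdots\otimes L_N\otimes L_1\mathcal L.$$

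Elements of $\mathcal M_N$ are Wilson lines of the abelianized theory. In a localization integral, such an insertion enters only through its Weyl average

$$\Psi(m)=\sum_{w\in S_N}w(Zm),\qquad Z=\prod_{i<l}\zeta_{li},$$

and a contour shift identifies $\pi m$ with $zm$. Following the logic of [10], we define

$$\mathcal B_N=\Psi(\mathcal M_N)\big/\Psi\big((\pi-z)\mathcal M_N\big),\qquad I(T[M_3,U(N)])=\dim\mathcal B_N. \tag{2.4}$$

This is a module over the symmetric Laurent polynomials in $x$.

**Proposition 2.**

*(i) The part of $\mathcal B_N$ supported at regular $x$ counts the regular solutions of the Bethe equations modulo $S_N$, with multiplicity.*

*(ii) For a linear graph, $\dim\mathcal B_N$ is the intersection number in $\mathcal P$ of the Lagrangians defined by its two ends.*

*Proof.* (i) Write $\pi=s_{N-1}\cdots s_1K_1$ and move the permutation past $Z$. This gives $\Psi(\pi m)=\Psi(\Pi_1m)$, where $\Pi_i$ is the left side of (2.1) at the central vertex, with $P_i=K_i$ on each leg. Over regular $x$, the factor $Z$ is invertible and $S_N$ acts freely. There $\mathcal B_N$ is the $S_N$-invariant part of $\mathcal M_N/\sum_i(\Pi_i-z)\mathcal M_N$. By Lemma 1, this is a line bundle on the scheme of solutions.

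(ii) Take an end vertex as the center, so that $r=1$. The $x_i$, $\pi$ and the Hecke operators $T_i$ of appendix A make $\mathcal M_N$ a module over the double affine Hecke algebra $\mathbb H$ with trivial shift parameter. Since $\Psi=\sum_wT_w$, we have $\mathcal B_N=\mathcal M'\otimes_{\mathbb H}\mathcal M_N$, where $\mathcal M'$ is induced from the character $T_i=t$, $\pi=z$.

By [8], $\mathbb H$ is Morita equivalent to $\mathcal O(\mathcal P)$. Both modules are free over $\mathbb C[x^{\pm1}]$. The last step of appendix A then shows that they correspond to line bundles on the whole of the two Lagrangians. The dimension of their tensor product is the intersection number. ∎

Rescaling by a character of ${\rm Pic}\,\mathbb X$ changes $z$ arbitrarily, so we set $z=1$.

### 2.4 1-Form Symmetries

The 1-form symmetry of the $U(N)$ theory is

$$\Lambda=H^2(M_3,\mathbb Z)={\rm Pic}\,\mathbb X/\langle\mathcal L\rangle.$$

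On one cycle of $T^2$ it acts by abelian Wilson lines, which are monomials in the determinants of $X$ and of the $Y$ of each leg. On the other it acts by central shifts of the Coulomb parameters. For $\nu\in\Lambda$ and a character $\gamma$ of $\Lambda$, these actions are

$$U_A^\nu:\ \bigotimes_iL_i\mapsto\bigotimes_i\nu L_i,\qquad U_B^\gamma:\ \bigotimes_iL_i\mapsto\gamma\Big(\prod_iL_i\Big)\bigotimes_iL_i. \tag{2.5}$$

Their commutator is $\gamma(\nu)^N$. As in [1], the phases of the charge operators must be chosen, and (2.5) is our choice.

The refined $\mathfrak{su}(N)$ index can be read off from this action. Let $Q$ be the $n\times n$ linking matrix and $\Gamma=\mathbb Z_N^n$. By the construction in [1], the $U(N)$ vacua are the $\Gamma\times\Gamma$ invariants in $\widehat V\otimes V_{\rm ab}$. Here $\widehat V$ is the space of vacua of the $SU(N)$ quiver, and $V_{\rm ab}$ that of abelian Chern-Simons theory with level matrix $NQ$.

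The abelian lines form the group $D=\mathbb Z^n/NQ\mathbb Z^n$. In it,

$$\Gamma=Q\mathbb Z^n/NQ\mathbb Z^n,\qquad\Gamma^\perp=N\mathbb Z^n/NQ\mathbb Z^n\cong\Lambda,\qquad\Gamma\cap\Gamma^\perp\cong\Lambda[N],$$

where $\Lambda[N]=H^1(M_3,\mathbb Z_N)$ is the $N$-torsion. The space $V_{\rm ab}$ is irreducible under the Heisenberg group of $D$. So each pair $(\omega,\chi)$ of characters of $\Lambda[N]$ occurs in it with dimension $|D|/|\Lambda[N]|^2$. This is the product of the dimensions of the corresponding irreducible representations for $\Gamma$ and for $\Lambda$.

Taking invariants gives, up to charge conjugation of the labels,

$$\mathcal B_N\cong\bigoplus_{\omega,\chi}R_{\omega,\chi}^{\oplus v_{\omega,\chi}},\qquad\dim\widehat V=\frac{N^n}{h}\dim\mathcal B_N. \tag{2.6}$$

Here $R_{\omega,\chi}$ is the irreducible representation of the operators (2.5) with central character $(\omega,\chi)$.

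## 3 Bethe Vacua for $T[M_3,U(N)]$

### 3.1 Wilson Lines as Orbifold Bundles

Realize $\mathbb X$ over a finite field with $\ell$ elements. Its Hall algebra $\mathbf H$ has a basis of isomorphism classes of vector bundles, with product

$$[A][B]=\ell^{\langle A,B\rangle/2}\sum_G\#\{B'\subset G:\ B'\cong B,\ G/B'\cong A\}\,[G],$$

where $\langle A,B\rangle=\dim{\rm Hom}(A,B)-\dim{\rm Ext}^1(A,B)$.

**Lemma 3.** *At $t=1/\ell$, the map $L_1\otimes\cdots\otimes L_N\mapsto[L_1]\cdots[L_N]$ has kernel $\ker\Psi$.*

This is the shuffle presentation of Lin [11]. Appendix B derives it in our normalization.

Let $\sigma$ be the automorphism of $\mathbf H$ given by tensoring with $\mathcal L$, and put $\{a,m\}=am-m\,\sigma(a)$. Then

$$\{ab,m\}=\{a,bm\}+\{b,m\,\sigma(a)\}. \tag{3.1}$$

By Lemma 3 and (3.1), $\bigoplus_N\mathcal B_N$ is the subalgebra generated by line bundles, modulo all $\{a,m\}$.

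### 3.2 Spherical Manifolds

The group $\pi_1(M_3)$ is finite exactly when $\sum_j(1-1/p_j)<2$. Every spherical manifold has a Seifert fibration of this kind. We use the following facts [12], writing $\mu=\deg/{\rm rk}$ for the slope.

1. The canonical bundle has negative degree. By Serre duality, ${\rm Ext}^1(E,F)=0$ for stable $E,F$ with $\mu(E)\le\mu(F)$. Hence every bundle is a direct sum of stable bundles.
2. A stable bundle has only scalar endomorphisms and is determined by its K-theory class. The same classes occur over $\mathbb F_\ell$ as over $\mathbb C$, and finitely many lie in any bounded range of slopes.

Order the stable bundles by slope, breaking ties arbitrarily. A *monomial* is a product of stable bundles in increasing order. By fact 1, it is a positive multiple of the class of their direct sum. So monomials form a basis of $\mathbf H$, and stable bundles of equal slope commute.

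Line bundles generate $\mathbf H$. Indeed, let $E$ be stable of rank at least two, with a line subbundle $F$. By fact 2, $[E/F][F]$ is a positive multiple of $[E]$ plus decomposable bundles. The claim follows by induction on the rank.

For stable $E,F$ with $\mu(E)>\mu(F)$, there is a constant $c>0$ such that

$$EF=c\,FE+\text{monomials with all slopes strictly between }\mu(F)\text{ and }\mu(E). \tag{3.2}$$

To see this, consider an extension of $E$ by $F$. A stable summand of slope at least $\mu(E)$ must map isomorphically to $E$, so the extension splits. The same holds, dually, for a summand of slope at most $\mu(F)$.

Fix an irrational number $\mu_0$, and call the interval $(\mu_0,\mu_0+e)$ the *window*.

**Theorem 4.** *Let $M_3$ be spherical and $t=1/\ell$. The rank $N$ monomials with all slopes in the window form a basis of $\mathcal B_N$. The operator $U_A^\nu$ permutes this basis, by tensoring each factor with $\nu$ and returning it to the window with a power of $\sigma$.*

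*Proof.* We use a diamond-lemma argument [13]. For stable $E$, set

$${\rm wt}(E)={\rm rk}(E)\big(\mu(E)-\mu_0-e/2\big)^2,\qquad{\rm wt}'(E)=\max\big({\rm wt}(E),{\rm wt}(\sigma E)\big).$$

Extend both additively to products. In a fixed rank, only finitely many monomials lie below a given weight.

Both weights are the rank times a strictly convex function of the slope. So the extra terms in (3.2) have smaller ${\rm wt}$ and smaller ${\rm wt}'$. It follows that any product of stable bundles is a nonzero multiple of its ordered rearrangement, plus monomials of smaller weight.

Let $E^\sharp$ be whichever of $E$ and $\sigma E$ has the larger weight. It is $E$ if $\mu(E)<\mu_0$, and $\sigma E$ otherwise. Thus $E\mapsto E^\sharp$ is a bijection from all stable bundles to those outside the window.

By (3.1), the relations are spanned by the $\{E,m\}$ with $E$ stable and $m$ a monomial. The leading monomial of $\{E,m\}$ is the ordered rearrangement of $E^\sharp m$. We call its weight, ${\rm wt}'(E)+{\rm wt}(m)$, the *level* of the relation. The leading monomials are exactly those with a factor outside the window.

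Two distinct relations with the same leading monomial have the form $\{E,F^\sharp m\}$ and $\{F,E^\sharp m\}$, with products understood to be reordered. We may assume $\mu(E)\ge\mu(F)$. Take $c$ from (3.2), or $c=1$ if the slopes agree. Then (3.1) gives

$$\{E,\ Fm-c\,m\,\sigma F\}+\{F,\ m\,\sigma E-c\,Em\}=\{EF-cFE,\ m\}.$$

The right side is a combination of relations of lower level, by (3.2) and (3.1). On the left, the two second arguments have leading monomials $F^\sharp m$ and $E^\sharp m$. So the two relations are proportional modulo relations of lower level.

By induction on the level, one relation for each leading monomial suffices to span all relations. These relations are triangular, so the remaining monomials form a basis of the quotient.

For the second statement, note that $\sigma$ acts trivially on the quotient. We can therefore represent $\nu$ by a line bundle of degree $d$ with $0\le d<e$. Tensoring a basis monomial gives $m_1m_2$, with $m_1$ in the window and $m_2$ above it. The relation $\{\sigma^{-1}m_2,m_1\}$ gives

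$$m_1m_2\equiv\sigma^{-1}(m_2)\,m_1.$$

The slopes in $\sigma^{-1}m_2$ lie in $(\mu_0,\mu_0+d)$, and those in $m_1$ lie in $(\mu_0+d,\mu_0+e)$. So the right side is a basis monomial. ∎

For fixed $N$, all modules in (2.4) are finitely generated over symmetric Laurent polynomials with coefficients in $\mathbb C[t^{\pm1/2}]$. By generic freeness, $\dim\mathcal B_N$ and the character of the finite group (2.5) are constant outside finitely many values of $t$. There are infinitely many prime powers $\ell$, so Theorem 4 determines these generic values.

### 3.3 General Seifert Quivers at $N=2$

For $N=2$, the kernel of $\Psi$ can be found explicitly for any number of legs. Appendix C uses this to derive (1.4). For three legs the formula reads

$$I(T[M_3,U(2)])=\binom{h+1}2+\frac h4(p_1-1)(p_2-1)(p_3-1). \tag{3.3}$$

It reproduces the lens space, prism, $E_m$ and Brieskorn indices tabulated in [1], which were computed in a different duality frame. For example, a prism manifold has orders $(2,2,p)$ and $h=4q$, and (3.3) gives $q(p+1+8q)$.

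The gauged trinion with levels $k_j$ is the four-node $SU(2)$ quiver with its central $\mathbb Z_2$ gauged. By (2.6) it has

$$\frac{4I}h=\prod_{j=1}^3(|k_j|-1)+2\,|k_1k_2+k_2k_3+k_3k_1|+2 \tag{3.4}$$

vacua, provided the levels and $h$ are nonzero. For positive levels this is $\prod_j(k_j+1)$, as derived in [1].

For levels $(k_1,k_2,-m)$, the formula $(k_1+1)(k_2+1)(m+1)-4k_1k_2$ was inferred in [1] from small cases. It agrees with (3.4) when $1/k_1+1/k_2>1/m$. It cannot hold in general, since it equals $-4$ at $(7,7,-2)$. There (3.4) gives $80$.

## 4 Flat Connections and the 3d-3d Correspondence

### 4.1 The Refined Correspondence

By the orbifold Narasimhan-Seshadri theorem [14], a stable bundle $E$ on $\mathbb X$ over $\mathbb C$ has a projectively flat unitary connection. Its pullback to $M_3$ becomes flat after a shift by $\mu(E)/e$ times the connection form of $\mathcal L$. This gives a bijection between stable bundles modulo $\sigma$ and irreducible unitary representations of $\pi_1(M_3)$. The bijection respects determinants and tensor products with line bundles.

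The window contains exactly one bundle from each $\sigma$-orbit. For spherical $M_3$, Theorem 4 therefore gives

$$\mathcal B_N\cong\mathbb C\big[{\rm Hom}(\pi_1(M_3),GL(N,\mathbb C))/\text{conjugation}\big], \tag{4.1}$$

with

$$U_A^\nu|\rho\rangle=|\rho\otimes\nu\rangle,\qquad U_B^\gamma|\rho\rangle=\gamma(\det\rho)\,|\rho\rangle.$$

Here we identify $\Lambda$ with ${\rm Hom}(\pi_1(M_3),U(1))$. Taking dimensions proves (1.2).

To obtain (1.1), choose $\delta\in\Lambda$ that reduces to $\omega\in\Lambda/N\Lambda=H^2(M_3,\mathbb Z_N)$. The $U_B$ eigenspace with label $\delta$ is one-dimensional in each $R_{\omega,\chi}$, and zero in the representations with other values of $\omega$.

By (2.6), $v_{\omega,\chi}$ is then the multiplicity of $\chi$ in the permutation action of $\Lambda[N]$ on the representations with $\det\rho=\delta$. These representations are the flat $PSL'(N,\mathbb C)$ connections with $w_2=\omega$, and $\Lambda[N]=H^1(M_3,\mathbb Z_N)$ acts on them by large gauge transformations. This proves (1.1) and completes result A.

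Our basis attaches $\omega$ to the $B$-cycle of the torus, whereas [1] attaches it to the $A$-cycle. This is a choice of polarization. For $\pi_1(M_3)\subset SU(2)$, the symmetry of the count under this exchange is shown in [6].

### 4.2 Examples

**Lens spaces.** The group $\mathbb Z_p$ has $p$ irreducible representations, all of dimension one. So $\dim\mathcal B_N=\binom{p+N-1}N$ for every $q$. Proposition 2(ii) and (2.6) give (1.3).

**The Poincaré sphere.** The irreducible representations have dimensions $1,2,2,3,3,4,4,5,6$. For $N=1,\dots,6$, the indices of the $U(N)$ and $\mathfrak{su}(N)$ theories are both $1,3,5,10,15,27$.

**$S^3/\Gamma_{E_6}$ with $N=3$.** Here $\Lambda=\mathbb Z_3$, and there are 20 representations of dimension three. The eight with trivial determinant form two free $\Lambda$-orbits and two fixed points. For each other determinant there are two free orbits. Hence $v_{0,0}=4$, and the other eight $v_{\omega,\chi}$ equal $2$.

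### 4.3 Beyond Spherical Manifolds

For a Brieskorn homology sphere with three fibers, (3.3) gives $1+\frac14\prod_j(p_j-1)$. This is the number of flat $SL(2,\mathbb C)$ connections [15].

When flat connections have moduli, it was suggested in [1] that the index is a suitably defined Euler characteristic. The ordinary Euler characteristic does not work. For $\Sigma(2,3,5,7)$, (1.4) gives

$$I=1+47+6=54.$$

The $SL(2,\mathbb C)$ character variety consists of the trivial connection, 23 other points, and six smooth surfaces whose nonzero Betti numbers are $b_0=1$ and $b_2=5$ [15]. Its Euler characteristic is $60$. The index instead equals $1+23+6\cdot5$, the total rank of the middle cohomology of the components.

We have not treated $N>2$ for non-spherical manifolds, or graphs with more than one branch point.

## A Spin Chain and Lax Matrix

We prove Lemma 1. Replacing $q$ by $q+p$ replaces $K_i$ by $x_iK_i$ and $Y$ by $YX$. We may therefore assume $q>0$.

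**The Lax matrix.** This step follows the method of [16]. The operators

$$T_i=t+\zeta_{i,i+1}(s_i-1)$$

satisfy the Hecke relations, and $\sum_wT_w=\sum_ww\circ Z$. Let $g$ be invariant under $s_2,\dots,s_{N-1}$, and put $g_1=g$ and $g_{i+1}=s_ig_i$. Then $\pi g=K_Ng_N$ is invariant under $s_1,\dots,s_{N-2}$. The symmetrizer identity gives

$$(1+T_{N-1}+\dots+T_1\cdots T_{N-1})\,\pi g=\sum_lA_lK_lg_l.$$

Subtract the same identity for the variables $x_2,\dots,x_N$. Since $1-\zeta_{l1}^{-1}=(t-1)x_l/(tx_l-x_1)$, we obtain

$$T_1\cdots T_{N-1}\,\pi g=\sum_lY_{1l}\,g_l,$$

where $Y$ is the matrix (2.2) with $P=K$. So $\hat X=x_1$ and $\hat Y=T_1\cdots T_{N-1}\pi$ act on the column $(g_1,\dots,g_N)$ as the matrices $X$ and $Y$.

**The boundary condition.** From (2.3),

$$T_i|0,0\rangle=t|0,0\rangle,\qquad T_i|0,n\rangle=t^{1/2}|n,0\rangle\quad(-p<n<0).$$

Write $|n\rangle=|n,0,\dots,0\rangle$. Then $\hat X^{-1}|n\rangle=|n-p\rangle$. Also, $\hat Y|n\rangle$ is a nonzero constant times $|n+q\rangle$ whenever $-p<n+q\le0$.

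Put $a=X^{-1}$ and $b=Y$. The substitutions $(a,b)\mapsto(a,ba)$ and $(a,b)\mapsto(ba,b)$ fix $C$. Iterating them gives, as the image of $b$, the Christoffel word $W$ with $q$ letters $a$ and $p$ letters $b$ [17]. So $L_{p,q}$ is the locus $W\mathbf v=c\,\mathbf v$, for a constant $c$ that we absorb into $z$.

Read $W$ from the right, with $a$ as a step $-p$ and $b$ as a step $+q$. By the defining property of Christoffel words, the path starts and ends at $0$ and stays in $(-p-q,0]$. Every $b$-step therefore ends in $(-p,0]$, and so

$$W(\hat X,\hat Y)|0\rangle=c\,|0\rangle. \tag{A.1}$$

At $t=1$ we have $K_i=\xi_i^q$. For generic $x$, the joint spectrum is then simple, and $|0\rangle$ has a nonzero component along every eigenvector. Both properties persist for generic $t$. The column associated with $|0\rangle$ has equal entries. Projecting (A.1) onto an eigenvector shows that each joint eigenvalue $(x,P)$ lies on $L_{p,q}$.

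**Multiplicities.** The module $\mathcal V$ is free over $\mathbb C[x^{\pm1}]$, so it is annihilated by the ideal of $L_{p,q}$. Its support is closed, $S_N$-invariant and of dimension $N$, so it is all of $L_{p,q}$. It is Cohen-Macaulay of generic rank one on a smooth variety, and hence a line bundle. ∎

## B Constant Terms

We prove Lemma 3. View elements of $\mathbf H$ as functions on the set of bundles. The constant term ${\rm CT}f$ has as its coefficient of $L_1\otimes\cdots\otimes L_N$ the average of $f$ over iterated extensions of these line bundles, multiplied by $\prod_{i<l}\ell^{-\langle L_i,L_l\rangle/2}$.

Up to positive factors, CT is adjoint to multiplication for the positive definite form $\sum_Gf(G)\overline{g(G)}/|{\rm Aut}\,G|$. It is therefore injective on the span of products of line bundles. The constant term of such a product is a sum of intertwiners over $w\in S_N$, each composed of rank-two intertwiners along a reduced word [11]. It remains to compute in rank two.

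Write line bundles additively, and let $\lfloor\lambda\rfloor$ be the degree of $\lambda$ after rounding down at each orbifold point. Then $\langle L,L'\rangle=1+\lfloor L'-L\rfloor$.

We count subbundles $L_2$ with quotient $L_1$ in an extension of $A$ by $B$. The case $L_2=B$ gives the identity term. Otherwise $L_2\to A$ vanishes on an effective divisor $D$, so that $A=L_2+D$ and $B=L_1-D$. Averaged over extensions, this map has $\ell^{\langle L_2,B\rangle}$ lifts.

A lift is a subbundle if it does not vanish on the support of $D$. By inclusion-exclusion, each ordinary point $y$ of the support gives a factor $1-\ell^{-\deg y}$. An orbifold point of the support gives $1-\ell^{-1}$ if $L_2$ and $B$ have the same weight there, and $0$ otherwise. With $\lambda=L_1-L_2$, the remaining power of $\ell$ has exponent

$$1+\lfloor\lambda-D\rfloor+\tfrac12\lfloor-\lambda\rfloor-\tfrac12\lfloor\lambda-2D\rfloor.$$

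Apart from the leading $1$, this is a sum of local terms. So the sum over $D$ is $\ell$ times an Euler product. Put $u=x_1/x_2$ and $t=1/\ell$.

- An ordinary point contributes $(1-(tu)^{\deg y})/(1-u^{\deg y})$. So does an orbifold point at which $L_1$ and $L_2$ have equal weights.
- At an orbifold point with weights $0<l-l'<p$, the allowed multiplicities in $D$ are $0$ and $l-l'+kp$ with $k\ge0$. Their exponents are $-\frac12$ and $0$. They contribute
$$t^{1/2}|l',l\rangle+\frac{1-t}{1-u}|l,l'\rangle.$$
This is the ordinary factor times (2.3).

The zeta function of $\mathbb P^1$ is $1/((1-u)(1-\ell u))$. The rank-two intertwiner is therefore

$$\frac{\ell-u}{1-\ell u}\,s_1=\frac{\zeta_{12}}{\zeta_{21}}\,s_1=Z^{-1}s_1Z.$$

Summing over $w$ shows that the constant term of a product of line bundles is the power series expansion of $Z^{-1}\Psi(L_1\otimes\cdots\otimes L_N)$. ∎

## C Vacuum Count for $N=2$

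We derive (1.4). Let $K=\ker\Psi\subset\mathcal M_2$, and grade $\mathcal M_2$ by the determinant $\delta=L_1L_2$. The map $\pi$ shifts $\delta$ by $\mathcal L$, and $\pi^2$ preserves $K$. Choosing one $\delta$ for each class in $\Lambda$, we have

$$\mathcal B_2=\bigoplus_{\delta}\mathcal M^\delta\big/\big(K^\delta+\pi^{-1}K^{\delta\mathcal L}\big). \tag{C.1}$$

We will compare this with its value at $t=1$, which is ${\rm Sym}^2\mathbb C[\Lambda]$, of dimension $\binom{h+1}2$.

**The kernel.** On one leg, $T_1$ preserves the span of the $|l,l'\rangle$ with $0\le l,l'<p$. There it has $\binom{p+1}2$ eigenvectors with eigenvalue $t$ and $\binom p2$ with eigenvalue $-1$. On them, $s_1$ acts as $1$ and as $\beta/\alpha$ respectively, where $\alpha=tx_1-x_2$ and $\beta=tx_2-x_1$.

Products $b$ of these eigenvectors over the legs form a basis of $\mathcal M_2$ over $\mathbb C[x_1^{\pm1},x_2^{\pm1}]$. Let $a(b)$ be the number of factors with eigenvalue $-1$. Then $gb\in K$ exactly when $g\,\alpha^{a-1}$ is symmetric. Hence

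$$K=\bigoplus_b\kappa_{a(b)}\,\mathbb C[x_1^{\pm1},x_2^{\pm1}]^{S_2}\,b,\qquad\kappa_0=\alpha,\qquad\kappa_a=\beta^{a-1}\quad(a\ge1).$$

At $t=1$, one has instead $\kappa_a=x_1-x_2$ for even $a$ and $\kappa_a=1$ for odd $a$. The two degrees of $\kappa_a$ differ by $2\epsilon(a)$, where $\epsilon(a)=\max(0,\lfloor(a-1)/2\rfloor)$.

**Truncation.** Give $L_1\otimes L_2$ the height $\deg L_1-\deg L_2$. The space $K$ is the fixed space of the involution $\tau=-(\zeta_{12}/\zeta_{21})s_1$. By (2.3), the leading term of $\tau$ at both $u=0$ and $u=\infty$ is a nonzero multiple of the swap of the two factors. So the extreme heights of a nonzero element of $K$ are $\pm R$, for some radius $R$. Those of an element of $\pi^{-1}K$ are $-e\pm R'$.

Since $e>0$, the sum of two such elements cannot have cancellation at both extremes. The sum in (C.1) is therefore direct. Moreover, an element of it with heights in $[-R-e,R]$ has both components of radius at most $R$. The summand of (C.1) thus has dimension

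$$\lim_{R\to\infty}\Big(\dim\mathcal M^\delta_{[-R-e,R]}-\dim K^\delta_{\le R}-\dim K^{\delta\mathcal L}_{\le R}\Big). \tag{C.2}$$

The same formula holds at $t=1$, with the same first term.

**Riemann-Roch.** The vectors in $\mathcal M^\delta$ with heights in $[-R,R]$ are the global sections of a vector bundle $\mathcal E$ on the $u$-line $\mathbb P^1$. This bundle is independent of $t$. Its $\tau$-invariant sections form a bundle $\mathcal K$ on the quotient line, with coordinate $u+u^{-1}$.

The pullback of $\mathcal K$ is a subsheaf of $\mathcal E$. It equals $\mathcal E$ near $0$ and $\infty$, because $\tau$ exchanges the two lattices there. Elsewhere, in the component $b$, it is generated by $\kappa_{a(b)}$ or by $(x_1+x_2)\kappa_{a(b)}$. The choice depends only on the parity of the degrees, and so is the same at $t=1$.

It follows that $\deg\mathcal K$ is smaller than at $t=1$ by

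$$n_\delta=\sum_{b:\ \det b\,\equiv\,\delta\ ({\rm mod}\ x)}\epsilon(a(b)).$$

For large $R$ the first cohomology vanishes, so $\dim K^\delta_{\le R}$ is also smaller by $n_\delta$. By (C.2),

$$\dim\mathcal B_2=\binom{h+1}2+\sum_{\delta\in{\rm Pic}\,\mathbb X/\langle\mathcal L^2\rangle}n_\delta.$$

The function $n_\delta$ is invariant under multiplying $\delta$ by $x$ or by $\mathcal L^2$. Its average over the $2h$ classes modulo $\mathcal L^2$ therefore equals its average over the $\prod_jp_j$ classes modulo $x$. The last sum is thus

$$\frac{2h}{\prod_jp_j}\sum_b\epsilon(a(b)).$$

There are $\prod_{j\in J}\binom{p_j}2\prod_{j\notin J}\binom{p_j+1}2$ vectors $b$ with eigenvalue $-1$ on exactly the legs in $J$. This gives (1.4). ∎
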